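# Surgery on the base: a short proof of the Ebert–Wiemeler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Wiemeler proved that if a closed simply connected spin manifold of dimension $d\ge5$ has a metric of positive scalar curvature, then its space of such metrics is homotopy equivalent to that of $S^d$. They proved a non-spin analogue for $d\neq 8$. We give one short proof of both theorems, which also settles the case $d=8$.

## 1. Introduction

Write $\mathcal R(M)$ for the space of metrics of positive scalar curvature (psc) on $M$.

**Theorem.** *Let $M$ be a closed simply connected manifold of dimension $d\ge 5$.*

**(A)** *If $M$ is spin and admits a psc metric, then $\mathcal R(M)\simeq\mathcal R(S^d)$.*

**(B)** *If $M$ is not spin, then $\mathcal R(M)\simeq \mathcal R(W^d)$, where $W^d$ is the nontrivial linear $S^{d-2}$-bundle over $S^2$.*

**Previous results.** In each of the two cases, the homotopy type of $\mathcal R(M)$ is a bordism invariant, by work of Chernysh [Ch], Walsh [Wa2] and Ebert–Frenck [EF]. Kordaß [Ko] extended Chernysh's surgery theorem to nontrivial normal bundles and proved (A) for $\mathbb{HP}^m$. Ebert and Wiemeler [EW] proved (A), and (B) for $d\ne 8$. For $d=8$ they left open whether $\mathcal R(\mathbb{CP}^2\times\mathbb{CP}^2)\simeq\mathcal R(W^8)$. I know of no other proof of their theorems.

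**The new proof.** Like [EW], we represent bordism classes by bundles $E\to B$ of projective spaces. They reduce the structure group so that $E$ can be split fibrewise. We do surgery on the base instead. The structure group then plays no role, because a bundle is trivial over a handle.

Roughly, call a closed psc manifold *invertible* if adding it induces a homotopy equivalence between spaces of psc metrics. There are three observations.

1. If $E\sqcup E'$ is invertible, then so is $E$.
2. Invertibility obeys a cut-and-paste rule along any product hypersurface $P\times S^j$ with $j\ge2$.
3. Two copies of $B^n$ are obtained from $S^n$ by surgeries. Each surgery cuts along some $S^k\times S^l$ with $k+l=n-1$. If $n\ge4$, then $k\geq 2$ or $l\ge2$.

Hence a bundle with *any* psc fibre over a base of dimension at least four is invertible. The few remaining generators reduce to sphere bundles by doubling.

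**What is new.** The new results are the cut-and-paste rule (Lemma 3), the statement about bundles (Proposition 4), and (B) for $d=8$. The proof of (A) no longer needs:

- Kordaß's surgery theorem;
- the results on stable metrics quoted in [EW];
- the classification of invariant metrics on sphere bundles;
- the reduction of the structure group by the Becker–Gottlieb transfer and spectral sequences.

Part (B) follows from the same argument, without the separate treatments of products and of the Wu manifold. The quoted results are stated in §2. No result of [EW] is used.

**Sources of ideas.** Invertibility is a closed-manifold analogue of the stability of Ebert and Randal-Williams [ERW], and is related to the units in Frenck's $H$-spaces [Fr2]. The formal argument for observation 1 and the use of doubles follow [ERW]. Surgery on one factor of a product, of dimension at least six, appears in [EW]. The decomposition of a projective space in Proposition 5 is the one used in [Ko] and [EW].

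## 2. Conventions and quoted results

Fix $d\geq5$. We treat two settings at once: *spin* for (A) and *oriented* for (B). All $d$-manifolds are compact and carry a spin structure, respectively an orientation. Bordisms, surgeries and gluings respect this structure, and $\bar X$ is $X$ with the opposite structure.

Call $X$ **good** if it is simply connected and, in the oriented setting, not spin. Every nonempty $X$ can be made good by surgeries on $0$-spheres and circles in its interior.

If $X$ has boundary, a psc metric on $\partial X$ is fixed, and $\mathcal R(X)$ consists of the psc metrics that are the corresponding product near $\partial X$. A *psc manifold* is a manifold with a chosen such metric. Metrics in the same path component are *isotopic*. We work in the homotopy category, and *equivalence* means weak homotopy equivalence. For closed $X$, the space $\mathcal R(X)$ has CW homotopy type [Pa], so this suffices for the Theorem.

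**Torpedoes.** Fix $f=\sin u$, where $u$ is smooth and concave, $u(t)=t$ near $0$, and $u=\pi/2$ near $[2,\infty)$. The torpedo metric of radius $\delta$ on $D^q$, $q\geq 2$, is
$$\delta^2\big(dt^2+f(t)^2g_{S^{q-1}}\big),\qquad 0\le t\le2 .$$
Its scalar curvature is at least that of its boundary sphere [EF, §2.3].

The doubled unit torpedo has warping function $\phi_0(t)=\min(f(t),f(4-t))$ on $[0,4]$. Put
$$\phi_s(t)=(1-s)\phi_0(t)+s\,\tfrac4\pi\sin\tfrac{\pi t}4,\qquad 0\le s\le 1. \tag{1}$$
These functions are concave with $|\phi_s'|\le1$. So the metrics $dt^2+\phi_s^2g_{S^{q-1}}$ on $S^q$ have nonnegative curvature. They are psc if $s>0$ or $q\ge3$, and round if $s=1$.

A **neck** is a closed psc $(d-1)$-manifold that is a Riemannian product $P\times S^{q-1}$, with $S^{q-1}$ round and $q\ge3$. It bounds the **tube** $P\times D^q$, which is psc when $D^q$ carries the torpedo metric. An orientation or spin structure on a neck extends uniquely over its tube.

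We use the following results.

**(C) Chernysh's theorem** ([Ch]; [EF, Theorems 1.2 and 1.6]). *If a tube $A$ is embedded in the interior of $X$, then gluing in its metric is an equivalence $\mathcal R(X\setminus \operatorname{int}A)\to\mathcal R(X)$.*

The cited statement fixes the metric on $A$ rather than near $A$. Stretching the cylindrical end of the torpedo shows that this makes no difference.

**(H) Handle theory** ([GL], [W2]). *Let $X,X'$ be nonempty $d$-manifolds with the same, possibly empty, boundary. If $X'$ is good and $\bar X\cup X'$ is nullbordant, then $X'$ is obtained from $X$ by interior surgeries of codimension at least three.*

Recall the reason. Surgery on a relative bordism $V$ makes $(V,X')$ $2$-connected. Since $\dim V\ge6$, it is then built on $X'$ from handles of indices $3,\dots,d$.

**(G) Generators.** *Every closed spin psc manifold is spin bordant to an $\mathbb{HP}^2$-bundle with structure group $P\mathrm{Sp}(3)$ over a closed spin manifold* ([Hi], [St], [KS]). *Every closed oriented manifold of positive dimension is oriented bordant to a $\mathbb{CP}^2$-bundle with structure group $\mathrm{Isom}(\mathbb{CP}^2)$* ([Fü, Theorem 1.1]). *Also $\Omega^{SO}_6=\Omega_7^{SO}=0$* ([W1]).

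The final remark shows that the classical generators of $\Omega_*^{SO}$ can replace [Fü].

## 3. Surgery maps

For $0\le k\le d-3$, a *$k$-surgery* replaces a tube $A=S^k\times D^{d-k}$ in $X$ by the psc manifold $D^{k+1}\times S^{d-k-1}$. Here spheres are unit round spheres, discs are unit torpedoes, and $D^1$ is an interval. By (C), the surgery induces a map
$$\mathcal R(X)\xleftarrow{\ \simeq\ }\mathcal R(X\setminus\operatorname{int}A)\longrightarrow\mathcal R(X').$$
A **chain** is a finite sequence of such surgeries and of diffeomorphisms relative to the boundary. Three properties are immediate.

- **(a)** Surgeries on disjoint tubes commute. Surgeries also commute with attaching a fixed psc manifold, along the boundary or as a disjoint summand.
- **(b)** Moving a tube by an isotopy does not change the induced map, up to the resulting identification of the surgered manifolds.
- **(c)** If $k\ge2$, the new piece is also a tube, so the induced map is an equivalence. Moreover $X'$ is good if and only if $X$ is, since removing a tube changes neither $\pi_0$, $\pi_1$ nor the vanishing of $w_2$.

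The next lemma is a weak form of results of Walsh [Wa1] and Frenck [Fr1]. This form has an elementary proof.

**Lemma 1.**

(i) *A chain between closed good manifolds induces an equivalence.*

(ii) *Two chains from a closed manifold $X$ to good manifolds $L,L'$ induce maps that differ by an equivalence $\mathcal R(L)\simeq\mathcal R(L')$.*

*Proof.* **Step 1: cancelling pairs.** For $k\le2$ consider the psc sphere
$$\Sigma_k=(S^k\times D^{d-k})\cup(D^{k+1}\times S^{d-k-1}).$$
The sphere $\Sigma_0$ is an elongated doubled torpedo, so it is isotopic to a round sphere by (1). For $k=1,2$, the metric is $dt^2+a^2g_{S^{d-k-1}}+b^2g_{S^k}$ with $a=f(t)$, $b=f(4-t)$ and $0\le t\le 4$. Deform $f$ linearly to $\frac8\pi\sin\frac{\pi t}8$. The sectional curvatures of the coordinate planes are among
$$-\frac{a''}a,\quad-\frac{b''}b,\quad\frac{1-a'^2}{a^2},\quad\frac{1-b'^2}{b^2},\quad-\frac{a'b'}{ab}.$$
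They stay nonnegative, and the first becomes positive at once. So these $\Sigma_k$ are also isotopic to round spheres.

Let $\sigma_k\colon\mathcal R(X)\to\mathcal R(X\sqcup\Sigma_k)\to\mathcal R(X\#\Sigma_k)$ be disjoint union followed by a $0$-surgery. The map $\sigma_0$ only lengthens a torpedo disc, so it is an equivalence by (C). By the isotopies above, so are $\sigma_1$ and $\sigma_2$.

For $k=0,1$, a *trivial* $k$-surgery on $X\cong X\#\Sigma_k$ is the surgery on $S^k\times D^{d-k}\subset\Sigma_k$. It turns $\Sigma_k$ into a Riemannian product $S^{k+1}\times S^{d-k-1}$. By (1) and rescaling, this product is isotopic to one with a round first factor and a doubled torpedo as second factor. A *cancelling* $(k+1)$-surgery turns that into $\Sigma_{k+1}$.

Form the connected sum away from both tubes. By (a), the map $c$ induced by the two surgeries satisfies $c\,\sigma_k=\sigma_{k+1}$. So $c$ is an equivalence.

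**Step 2: low surgeries on a good $X$.** An embedded circle in $X$ bounds an embedded disc, and it has two classes of oriented normal framings. In the spin setting only the trivial one is allowed. In the oriented setting the two are interchanged by adding to the disc a $2$-sphere on which $w_2\neq0$. Hence every $1$-surgery on $X$ is isotopic to a trivial one. By Step 1 and (c), it induces an equivalence. Its result $X\#(S^2\times S^{d-2})$ is again good.

Every $0$-surgery on $X$ is also isotopic to a trivial one. In the spin setting, a full turn of one of its discs interchanges the two spin structures on its trace. So we can arrange that the cancelling $1$-surgery respects the spin structure.

**Step 3: general chains.** By general position, (a) and (b), we may order any chain by increasing $k$. By (c), we may then omit the surgeries with $k\ge2$. So assume that each chain consists of disjoint $0$-surgeries $\alpha$ followed by disjoint $1$-surgeries $\beta$. Subscripts will denote the results of surgeries.

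For (i), choose $1$-surgeries $\gamma$ cancelling $\alpha$, and move $\beta$ off $\gamma$. By Steps 1 and 2, all three maps in
$$\mathcal R(X)\longrightarrow\mathcal R(X_{\alpha\gamma})\longrightarrow\mathcal R(X_{\alpha\beta\gamma})\longleftarrow\mathcal R(X_{\alpha\beta})$$
are equivalences. By (a), so is $\mathcal R(X)\to\mathcal R(X_{\alpha\beta})$.

For (ii), make the two chains disjoint by general position. Perform both, and continue with surgeries to a good manifold $L''$. This gives chains $L\to L''$ and $L'\to L''$, which induce equivalences by (i). The two composites $\mathcal R(X)\to\mathcal R(L'')$ agree by (a). ∎

## 4. Invertibility and the cut-and-paste rule

Let $E$ be a closed psc $d$-manifold and $K$ a closed good $d$-manifold. Choose a chain from $K\sqcup E$ to a good manifold $L$, and let $m_E$ be the composite
$$\mathcal R(K)\xrightarrow{\ \sqcup E\ }\mathcal R(K\sqcup E)\longrightarrow\mathcal R(L).$$
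Call $E$ **invertible** if $m_E$ is an equivalence for every $K$. By Lemma 1, the choice of chain does not matter. Round spheres are invertible by Step 1 above. Reversing all structures shows that $E$ is invertible if and only if $\bar E$ is.

On psc manifolds with the same boundary, let $\sim$ be the equivalence relation generated by the following: $X\sim X'$ if a chain takes the isotopy class of the metric of $X$ to that of $X'$. By (a), this relation is preserved by attaching a fixed psc manifold.

**Lemma 2.**

(i) *If $E\sim E'$, then $E$ is invertible if and only if $E'$ is.*

(ii) *$E\sqcup E'$ is invertible if and only if both $E$ and $E'$ are.*

(iii) *If $K,L$ are closed and good, and the bordism class $[L]-[K]$ has an invertible representative, then $\mathcal R(K)\simeq\mathcal R(L)$.*

*Proof.* For (i), use a chain of the form $K\sqcup E\to K\sqcup E'\to L$. Then $m_E=m_{E'}$.

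For (ii), add $E$, then $E'$, then $E$ again:
$$\mathcal R(K)\xrightarrow{\,x\,}\mathcal R(L_1)\xrightarrow{\,y\,}\mathcal R(L_2)\xrightarrow{\,z\,}\mathcal R(L_3).$$
By (a), both $yx$ and $zy$ are maps of the form $m_{E\sqcup E'}$. This proves "if". Conversely, if both are equivalences, then $y$ has a left and a right inverse. So $y$ is an equivalence, and hence so is $x$. Thus $E$ is invertible, and by symmetry so is $E'$.

For (iii), let $E$ be the representative. By (H) there is a chain from $K\sqcup E$ to $L$. ∎

A *filling* of a neck $N$ is a psc manifold $C$ with boundary $N$. Its double is the closed psc manifold $DC=\bar C\cup_N C$.

**Lemma 3 (cut and paste).** *Let $N$ be a neck with tube $A$. Then $DA$ is invertible. For any fillings $C,C'$ of $N$,*
$$\bar C\cup_NC'\ \text{ is invertible}\iff DC\text{ and }DC'\text{ are invertible}.$$

*Proof.* Make $A$ good by interior surgeries, and call the result $Q$. The closed manifold $U=\bar A\cup Q$ is good and nullbordant. By (H) there is a chain from $S^d$ to $U$, so $U$ has an invertible metric. By (C), we may assume that this metric is the tube metric on $\bar A$ and makes $Q$ a filling of $N$.

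*Claim: for every filling $C$ there is a closed psc manifold $Z_C$ with $C\sim Q\sqcup Z_C$.*

Choose a closed good $Z$ with $[Z]=-[\bar C\cup Q]$. By (H) there is a chain from $C$ to $Q\#Z$. Consider
$$\mathcal R(Z)\longrightarrow\mathcal R(Q\#Z)\longrightarrow\mathcal R(U\#Z).$$
The first map adds $Q$ and performs a $0$-surgery. The second glues in $\bar A$, so it is an equivalence by (C). The composite is $m_U$, which is also an equivalence. Hence the first map is surjective on path components. In particular, its image meets the component obtained from $C$. This proves the claim.

Applying the claim to $A$ gives
$$U=\bar A\cup Q\ \sim\ \bar Z_A\sqcup DQ .$$
By Lemma 2, both $Z_A$ and $DQ$ are invertible. For arbitrary fillings, the claim gives
$$\bar C\cup C'\ \sim\ \bar Z_C\sqcup DQ\sqcup Z_{C'} .$$
So $\bar C\cup C'$ is invertible if and only if $Z_C$ and $Z_{C'}$ are. In particular, $DC$ is invertible if and only if $Z_C$ is. Both assertions follow. ∎

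## 5. Bundles

A *psc bundle* is a smooth fibre bundle $\pi\colon E\to B$ of compact manifolds whose fibre $F$ has a psc metric preserved by the structure group.

Choose a metric $g_B$ on $B$. Choose also a positive semidefinite symmetric $2$-tensor $g$ on $E$ that restricts to the given metric on each fibre. Put
$$g_\lambda=g+\lambda^2\pi^*g_B .$$
In a local trivialization, rescale the base coordinates by $\lambda$. As $\lambda\to\infty$, the metric $g_\lambda$ converges in $C^2$ to the product of $F$ with a flat metric. So $g_\lambda$ is psc for large $\lambda$, uniformly in compact families of data.

Call $g_\lambda$ **adiabatic** if $g_\mu$ is psc for all $\mu\ge\lambda$. The choices $(g,g_B)$ form a convex set. Hence, for closed $E$, all adiabatic metrics are isotopic. Their isotopy class does not change when the fibre metric is deformed through invariant psc metrics.

For a Riemannian submersion with totally geodesic fibres, multiplying the horizontal part of the metric by $\lambda^2$ gives scalar curvature
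$$\operatorname{scal}_F+\lambda^{-2}\operatorname{scal}_B-\lambda^{-4}|\mathcal A|^2, \tag{2}$$
where $\mathcal A$ is O'Neill's tensor [Be, 9.70]. If $F$ is psc, then $\lambda^2$ times (2) increases with $\lambda$. So *a psc submersion metric with totally geodesic psc fibres is adiabatic*.

**Proposition 4.** *Let $E\to B^n$ be a psc bundle whose total space is a closed $d$-manifold. Suppose that $n\ge4$, or that $n=3$ and $F$ is a round sphere. Then $E$, with an adiabatic metric, is invertible.*

*Proof.* The trivial bundle $S^n\times F$ is invertible by Lemma 3, because the double of the tube $F\times D^n$ is adiabatic.

We may assume that $B$ is connected. Build $B\times[0,1]$ from one $0$-handle and handles of indices $1,\dots,n$. Let $B_0=S^n,\dots,B_r=B\sqcup B$ be the successive boundaries. Let $E_i$ be the restriction of $E\times[0,1]$ to $B_i$, with its structure as a boundary and an adiabatic metric. Then $E_0=S^n\times F$ and $E_r=E\sqcup\bar E$. By Lemma 2(ii), it suffices to show that $E_{i+1}$ is invertible if $E_i$ is.

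Write
$$B_i=Y\cup(S^k\times D^{l+1}),\qquad B_{i+1}=Y\cup(D^{k+1}\times S^l),\qquad k+l=n-1 .$$
Trivialize the bundle near the handle, and take $g$ to be the pullback of the metric of $F$ there. On the three pieces of the base, choose metrics that are cylindrical near the common boundary $S^k\times S^l$ and induce on it a product of round metrics.

For large $\lambda$, the parts of the bundle over the three pieces give psc manifolds $C,C_1,C_2$ with
$$E_i=\bar C\cup C_1,\qquad E_{i+1}=\bar C\cup C_2,\qquad S^n\times F=\bar C_1\cup C_2,$$
all three unions being adiabatic. Their common boundary is the Riemannian product $S^k\times S^l\times F$. By hypothesis, one of its factors is a round sphere of dimension at least two, so it is a neck.

Now apply Lemma 3. Since $E_i$ is invertible, so is $DC$. Since $S^n\times F$ is invertible, so is $DC_2$. Hence $E_{i+1}$ is invertible. ∎

For low-dimensional bases we use the following consequence.

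**Proposition 5.** *Let the closed $d$-manifold $E$ be a bundle over $B$ with fibre $\mathbb{KP}^m$ and structure group $\mathrm{Isom}(\mathbb{KP}^m)$, where $\mathbb K\in\{\mathbb C,\mathbb H\}$ and $m\ge2$. If the bundle has a section with trivial normal bundle, then $E$ has an invertible metric.*

*Proof.* Put $\kappa=\dim_{\mathbb R}\mathbb K$. The section reduces the structure group to the stabilizer $H$ of a point. The complement of an open geodesic ball about that point is the Hopf disc bundle
$$T=S^{\kappa m-1}\times_{S^{\kappa-1}}D^\kappa\longrightarrow\mathbb{KP}^{m-1}.$$

Split the round metric of $S^{\kappa m-1}$ as $g_v+g_h$, along and orthogonal to the Hopf fibres. Give $T$ the $H$-invariant connection metric
$$dt^2+f(t)^2g_v+g_h,\qquad 0\le t\le 2 .$$
Its boundary is round, and its fibres are totally geodesic torpedoes [Be, 9.59]. Compare (2), at $\lambda=1$, for $T$ and for its round boundary. For $T$ the fibre term is no smaller, the base term is the same, and $|\mathcal A|^2$ is multiplied by $f^2\le1$. So $T$ is psc.

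Let $C\subset E$ be the associated $T$-bundle over $B$. The trivial normal bundle identifies a collar of $\partial C$, fibrewise isometrically, with $B\times S^{\kappa m-1}\times[0,\varepsilon)$. Choose an adiabatic metric on $C$ that is a product there. Then $C$ fills the neck $B\times S^{\kappa m-1}$, and $E=\bar A\cup C$, where $A$ is its tube. By Lemma 3, it suffices to show that $DC$ is invertible.

Let $B'$ be the associated $\mathbb{KP}^{m-1}$-bundle over $B$. Then $DC\to B'$ is an $S^\kappa$-bundle with structure group $O(\kappa)$, and $\dim B'\ge3$. We compare the adiabatic metrics over $B$ and over $B'$.

The metric of $DC$ is adiabatic over $B$ for the fibre $(DT,\gamma_0)$, where
$$\gamma_s=dt^2+\phi_s^2g_v+g_h$$
with $\phi_s$ as in (1). Since psc is an open condition, we may replace $\gamma_0$ by $\gamma_s$ for a small $s>0$ without changing the isotopy class. We may also take the adiabatic metric to be the connection metric of a principal $H$-connection.

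Then $DC\to B'$ is a Riemannian submersion, for the corresponding connection metric on $B'$. Its fibres are psc because $s>0$. They are totally geodesic in the fibres $DT$, which are totally geodesic in $DC$. So the metric is also adiabatic over $B'$.

Finally, (1) deforms the fibre metric on $S^\kappa$ to a round one through $O(\kappa)$-invariant psc metrics. By Proposition 4, $DC$ is invertible. ∎

## 6. Proof of the Theorem

In the spin setting $S^d$ is good and nullbordant. In the oriented setting $W^d$ is good and nullbordant. By Lemma 2(iii), it suffices to find an invertible representative of $[M]$.

If $[M]=0$, take a round sphere. Otherwise represent $[M]$ by a projective plane bundle $E\to B^n$ as in (G). If $n\ge4$, apply Proposition 4. Suppose that $n\le3$.

**(A)** The bundle has a section, because $\mathbb{HP}^2$ is $3$-connected. Its normal bundle is spin, because $E$ and $B$ are. It is therefore trivial, because $B\mathrm{Spin}(8)$ is $3$-connected. Apply Proposition 5.

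**(B)** Since $\Omega_6^{SO}=\Omega_7^{SO}=0$, we have $d=5$, and $B$ is a union of circles. The bundle has a section. Its normal bundle is orientable, hence trivial. Apply Proposition 5. ∎

**Remark (classical generators).** Part (B) does not depend on [Fü]. By Lemma 2, the classes with invertible representatives form a subgroup. By Milnor and Wall (see [W1], [GL]), the ring $\Omega_*^{SO}$ is generated by the following bundles of complex projective spaces, all with isometric structure group:

- the Milnor hypersurfaces $H_{ij}\to\mathbb{CP}^i$, with $2\le i\le j$;
- Wall's hypersurfaces in products of at least two mapping tori of Dold manifolds, which fibre over bases of dimension at least seven;
- the Dold manifolds $(S^{2^r-1}\times\mathbb{CP}^{2^rs})/\mathbb Z_2\to\mathbb{RP}^{2^r-1}$, with $r,s\ge1$;
- the spaces $\mathbb{CP}^{2j}$.

Each generator has dimension at least four, so Proposition 4 covers every product of two or more generators. It also covers every single generator except $\mathbb{CP}^{2j}$ and the Dold manifolds with $r\le2$.

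In dimensions $d\geq5$, Proposition 5 covers these exceptions. For the Dold manifolds, a real point of the fibre gives a section with normal bundle $2^rs(\mathbb R\oplus\ell)$, where $\ell$ is the tautological line bundle. This bundle is trivial for $r\le2$, because $2^r\ell\cong T\mathbb{RP}^{2^r-1}\oplus\mathbb R$.

## References

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[Ch] V. Chernysh, *On the homotopy type of the space $\mathcal R^+(M)$*, arXiv:math/0405235.

[EF] J. Ebert and G. Frenck, *The Gromov–Lawson–Chernysh surgery theorem*, Bol. Soc. Mat. Mex. 27 (2021); arXiv:1807.06311.

[ERW] J. Ebert and O. Randal-Williams, *Infinite loop spaces and positive scalar curvature in the presence of a fundamental group*, Geom. Topol. 23 (2019), 1549–1610.

[EW] J. Ebert and M. Wiemeler, *On the homotopy type of the space of metrics of positive scalar curvature*, J. Eur. Math. Soc. 26 (2024), 3327–3363; arXiv:2012.00432.

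[Fr1] G. Frenck, *The action of the mapping class group on metrics of positive scalar curvature*, Math. Ann. 382 (2022); arXiv:1912.08613.

[Fr2] G. Frenck, *H-space structures on spaces of metrics of positive scalar curvature*, arXiv:2004.01033.

[Fü] S. Führing, *Bordism and projective space bundles*, arXiv:2006.15394.

[GL] M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980), 423–434.

[Hi] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.

[Ko] J.-B. Kordaß, *On the space of Riemannian metrics satisfying surgery stable curvature conditions*, arXiv:1808.00581.

[KS] M. Kreck and S. Stolz, *$\mathbb{HP}^2$-bundles and elliptic homology*, Acta Math. 171 (1993), 231–261.

[Pa] R. S. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[St] S. Stolz, *Simply connected manifolds of positive scalar curvature*, Ann. of Math. 136 (1992), 511–540.

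[W1] C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72 (1960), 292–311.

[W2] C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971), 597–604.

[Wa1] M. Walsh, *Metrics of positive scalar curvature and generalised Morse functions, Part I*, Mem. Amer. Math. Soc. 209 (2011).

[Wa2] M. Walsh, *Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics*, Proc. Amer. Math. Soc. 141 (2013), 2475–2484.
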